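# A one-round test for AbC: a short proof that bisimilarity is barbed congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abd Alrahman, De Nicola and Loreti showed that, in the calculus AbC of attribute-based communication, bisimilarity coincides with reduction barbed congruence. We give a short proof directly from the operational rules. A single argument covers inputs and outputs, and the strong and weak equivalences. Each transition is tested in one round, without a fresh barb.

## 1. What is known and what is new

The theorem reproved here is Theorem 4.2 of Abd Alrahman, De Nicola and Loreti [1]. Numbering and comparisons refer to the arXiv version. Its precursor [2] treats an earlier form of AbC, and Hennessy and Rathke [3] proved a related characterisation for the broadcast calculus CBS. I know of no proof for the present calculus simpler than that of [1].

To show that barbed congruence is a bisimulation, [1] tests a transition with a process of the shape

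$$\textit{co-action}\,.\,(\textit{success}+\tau).$$

This takes two rounds. In the first, a fresh success barb must appear. In the second, a silent step removes the tester, and the barb must disappear.

Our test has the shape

$$\textit{co-action}\,.\,0\;+\;\textit{alarm}.$$

One step both performs the test and removes the tester, so we need only check that the alarm is gone. The alarm is an ordinary broadcast. Interfaces are finite and never change, so there is always a message that the tested component cannot send.

| | Proof in [1] | This proof |
|---|---|---|
| Testing a transition | two rounds | one round |
| Inputs and outputs | separate cases, the input case only indicated | one argument |
| Recognising a message | a characteristic predicate for the sender's environment | a one-point filter |
| Barbs | a fresh barb and a lemma on weak barbs (Lemma 4.1) | not needed |
| Congruence | a six-part lemma (3.1), then seven rule cases (4.2, 4.3) | one two-part lemma, then one uniform argument |
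| Strong version | proof omitted | the same proof |

Dispensing with the fresh barb also closes a gap, because for some components none exists (Section 4).

The new contribution is the proof. The general techniques it adapts are known. Tests that signal failure are standard [4, 5]. Viewing a context as a transducer of labels is due to Larsen and Xinxin [6], and the role of rules that pass silent steps is familiar from Bloom [7]. Bisimulation up to strong bisimilarity is Milner's [8]. No result of [1] is assumed.

## 2. The calculus and the theorem

This section restates the definitions of [1] in lighter notation.

### Syntax

An *environment* $\Gamma$ is a partial map from a set $\mathcal A$ of attributes to a nonempty set of values. A *predicate* $\Pi$ is a Boolean combination of $\mathsf{tt}$, $\mathsf{ff}$ and atomic tests. Whether $\Gamma\models\Pi$ depends only on the finitely many attributes occurring in $\Pi$. Components, processes and updates are given by

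$$
\begin{aligned}
C&::=\Gamma:_I P\ \mid\ C\|C\ \mid\ [C]^{\triangleright f}\ \mid\ [C]^{\triangleleft f},\\
P&::=0\ \mid\ (\tilde e)@\Pi.U\ \mid\ \Pi(\tilde x).U\ \mid\ \langle\Pi\rangle P\ \mid\ P+P\ \mid\ (P|P)\ \mid\ K,\\
U&::=[a:=e]U\ \mid\ P.
\end{aligned}
$$

Here $e$ is an expression, $K$ calls a process definition, and the *interface* $I$ is a finite set of attributes. We call $\Gamma:_I P$ a *leaf*, and write $\Gamma:P$ when $I=\operatorname{dom}\Gamma$.

A *message* $m=(\Gamma,\tilde v)$ consists of a finite environment and a tuple of values. In the two restriction operators, $f$ is an arbitrary function from messages to predicates.

We make three conventions explicit. Section 4 explains why [1] relies on them too.

1. Sending is non-blocking: recursion is guarded, and updates always complete (assigning an undefined value leaves the attribute undefined).
2. Environments in messages are finite, as just stated.
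3. $\mathcal A$ is infinite.

### Transitions

Labels are outputs $m!\Pi$ and inputs $m?\Pi$, where $\Pi$ contains no variables and no references $\mathtt{this}.a$.

A leaf $\Gamma:_I P$ behaves as follows. In its predicates, $\mathtt{this}.a$ is first replaced by $\Gamma(a)$.

- **Send.** The process $(\tilde e)@\Pi.U$ outputs $(\Gamma|_I,\tilde v)!\Pi$, where $\tilde v$ is the value of $\tilde e$, and continues as $U$.
- **Accept.** The process $\Pi'(\tilde x).U$ accepts $(\Gamma',\tilde v)?\Pi$ if $\Gamma|_I\models\Pi$, $|\tilde x|=|\tilde v|$ and $\Gamma'\models\Pi'[\tilde v/\tilde x]$. It continues as $U[\tilde v/\tilde x]$.
- In both cases the leading updates are applied to $\Gamma$ at once, and $I$ is unchanged. These moves propagate in the usual way through choice, interleaving, calls, and guards $\langle\Pi\rangle$ with $\Gamma\models\Pi$.
- **Discard.** An input prefix discards the inputs it does not accept. The process $0$, a send prefix and a false guard discard all inputs. A choice or interleaving discards when both operands do. A call or a true guard discards when its body does. A discard is a self-loop carrying the input label.

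Compound components obey the following rules, together with the mirror image of the second:

$$
\frac{C\xrightarrow{m?\Pi}C'\quad E\xrightarrow{m?\Pi}E'}{C\|E\xrightarrow{m?\Pi}C'\|E'}
\qquad
\frac{C\xrightarrow{m!\Pi}C'\quad E\xrightarrow{m?\Pi}E'}{C\|E\xrightarrow{m!\Pi}C'\|E'}
$$

$$
\frac{C\xrightarrow{m!\Pi}C'}{[C]^{\triangleright f}\xrightarrow{m!(\Pi\wedge f(m))}[C']^{\triangleright f}}
\qquad
\frac{C\xrightarrow{m?(\Pi\wedge f(m))}C'}{[C]^{\triangleleft f}\xrightarrow{m?\Pi}[C']^{\triangleleft f}}
$$

In addition, inputs pass unchanged through $[\cdot]^{\triangleright f}$, and outputs pass unchanged through $[\cdot]^{\triangleleft f}$.

The rules use the predicate of a label only through satisfaction and conjunction. We therefore identify predicates with the same models. We also identify all labels $m!\mathsf{ff}$ and call them $\tau$, or *silent*. This is exactly the label equivalence of [1, Definition 4.5].

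A *derivative* of $C$ is a component reachable from $C$ by zero or more transitions. A component *sends* $m$ if it has a transition $m!\Pi$ with $\Pi\ne\mathsf{ff}$.

### The equivalences

Write $\Rightarrow$ for a possibly empty sequence of $\tau$-steps. Fix one of two readings of the arrow $\overset{\lambda}{\rightsquigarrow}$.

- **Strong:** it is $\xrightarrow{\lambda}$.
- **Weak:** it is $\Rightarrow$ if $\lambda=\tau$, and $\Rightarrow\xrightarrow{\lambda}\Rightarrow$ otherwise.

A *context* $\mathcal C$ is one of $\bullet\|E$, $E\|\bullet$, $[\bullet]^{\triangleright f}$ and $[\bullet]^{\triangleleft f}$. Closure under these gives closure under nested contexts.

A symmetric relation $\mathcal R$ has the following properties if the stated condition holds whenever $C\mathrel{\mathcal R}D$.

- **Bisimulation:** $C\xrightarrow{\lambda}C'$ implies $D\overset{\lambda}{\rightsquigarrow}D'$ for some $D'$ with $C'\mathrel{\mathcal R}D'$.
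- **Reduction-closed:** $C\xrightarrow{m!\Pi}C'$ implies $D\overset{m'!\Pi}{\rightsquigarrow}D'$ for some $m'$ and some $D'$ with $C'\mathrel{\mathcal R}D'$. As in [1, Definition 4.3], this is required for every $\Pi$, including $\mathsf{ff}$.
- **Barb-preserving:** for $\Pi\neq\mathsf{ff}$, $C\xrightarrow{m!\Pi}C'$ implies $D\overset{m'!\Pi}{\rightsquigarrow}D'$ for some $m',D'$.
- **Context-closed:** $\mathcal C[C]\mathrel{\mathcal R}\mathcal C[D]$ for every context $\mathcal C$.

*Bisimilarity* is the union of all bisimulations, and is itself one. *Reduction barbed congruence* is the union of all symmetric relations with the last three properties. Reduction closure implies barb preservation, so barbs play no further role.

We write $\sim$ for strong bisimilarity under either reading. It is an equivalence, because the identity is a bisimulation and step-for-step matchings compose.

> **Theorem.** Under both the strong and the weak reading, bisimilarity coincides with reduction barbed congruence.

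## 3. The proof

**Lemma 1.** *Every component has a transition for every input label. For a label $m?\mathsf{ff}$, the only transition is the self-loop.*

*Proof.* For a leaf, use induction on its process with calls unfolded down to the first prefixes. This unfolding is finite by guardedness. By the leaf rules, each input is accepted or discarded. An input $m?\mathsf{ff}$ is never accepted, since no environment satisfies $\mathsf{ff}$. Both claims pass through the input rules for $\|$ and the restrictions, because $\mathsf{ff}\wedge\Pi=\mathsf{ff}$. ∎

Hence the $\tau$-steps of $C\|E$ are exactly the $\tau$-steps of one operand, with the other left unchanged.

### 3.1 Bisimilar components are barbed congruent

Bisimilarity is reduction-closed: take $m'=m$. For context closure, we show that the pairs $(\mathcal C[C],\mathcal C[D])$ with $C$ and $D$ bisimilar form a bisimulation.

Every rule for a context has exactly one premise about the hole, and constrains only its label. So any transition of $\mathcal C[C]$ has the form $\mathcal C[C]\xrightarrow{\mu}\mathcal C'[C']$, where $C\xrightarrow{\lambda}C'$ and

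$$
X\xrightarrow{\lambda}X'\quad\text{implies}\quad \mathcal C[X]\xrightarrow{\mu}\mathcal C'[X']\qquad\text{for all }X,X'. \tag{1}
$$

By Lemma 1 and $\mathsf{ff}\wedge\Pi=\mathsf{ff}$, every context passes $\tau$-steps and is unchanged by them. That is, (1) always holds with $\lambda=\mu=\tau$ and $\mathcal C'=\mathcal C$, and this is the only possibility when $\lambda=\tau$.

Choose $D\overset{\lambda}{\rightsquigarrow}D'$ with $D'$ bisimilar to $C'$. Lifting its steps one at a time gives $\mathcal C[D]\overset{\mu}{\rightsquigarrow}\mathcal C'[D']$, as required. ∎

### 3.2 The test

For a message $m$, define the filter $\delta_m$ by $\delta_m(m)=\mathsf{tt}$ and $\delta_m(m')=\mathsf{ff}$ for $m'\ne m$.

Call $Z$ *inert* if all its leaves run the process $0$. Then $Z$ has no outputs and all its inputs are self-loops. So $X\|Z$ moves exactly as $X$ does, and

$$X\|Z\sim X. \tag{2}$$

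**Lemma 2.** *Let $C$ be a component. Let $\lambda$ be $m!\Pi$ or $m?\Pi$ with $\Pi\neq\mathsf{ff}$, and let $\bar\lambda$ be the other of these two labels. There are a message $w$, sent by no derivative of $C$, and a component $T$ such that:*

- *(a) $T\xrightarrow{\bar\lambda}Z$ for an inert $Z$;*
- *(b) after any other transition of $T$ with predicate $\Pi$, the output $w!\mathsf{tt}$ is available;*
- *(c) no derivative of $T$ has a $\tau$-step.*

*Proof.* Choose an attribute $b$ that occurs neither in $\Pi$ nor in an interface of $C$. Take a model of $\Pi$, restrict it to the attributes of $\Pi$, and give $b$ any value. This yields a finite $\Delta\models\Pi$. Put $w=(\Delta,())$. Interfaces never change, so no derivative of $C$ sends $w$.

Let $m=(\Gamma,\tilde v)$ and $|\tilde x|=|\tilde v|$. Define a listener that can send $w$ twice, unless it first hears $m$:

$$
L=\big[\,\Delta:\ \mathsf{tt}(\tilde x).0\;+\;()@\mathsf{tt}.()@\mathsf{tt}.0\,\big]^{\triangleleft\delta_m}.
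$$

Writing $\mathsf{ff}$ also for the constant filter, put

$$
T=\begin{cases}
L&\text{if }\lambda=m!\Pi,\\[2pt]
\big[\,(\Gamma:(\tilde v)@\Pi.0)\ \|\ L\,\big]^{\triangleleft\mathsf{ff}}&\text{if }\lambda=m?\Pi.
\end{cases}
$$

Since $\Delta\models\Pi$, the listener accepts $m?\Pi$, which gives (a). No output predicate in $T$ is $\mathsf{ff}$ and there is no output restriction, which gives (c).

For (b), consider a transition of $T$ with predicate $\Pi$. Suppose it fires the input prefix of $L$. Its message is then $m$, because of $\delta_m$. In the second case, that message comes from the sender inside $T$, because of the outer filter. So this is the transition in (a). In any other transition, $L$ discards or makes its first send, and $w!\mathsf{tt}$ remains available. ∎

### 3.3 Barbed congruent components are bisimilar

Let $\mathcal R$ be symmetric, reduction-closed and context-closed. Let $\mathcal S$ be the composite relation ${\sim}\,\mathcal R\,{\sim}$. It is symmetric and contains $\mathcal R$.

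**Claim.** *If $C\mathrel{\mathcal R}D$ and $C\xrightarrow{\lambda}C'$, then $D\overset{\lambda}{\rightsquigarrow}D'$ for some $D'$ with $C'\mathrel{\mathcal S}D'$.*

*Proof.* For $\lambda=\tau$ this follows from reduction closure. For $\lambda=m?\mathsf{ff}$ it follows from Lemma 1. Otherwise $\lambda$ has a message $m$ and a predicate $\Pi\ne\mathsf{ff}$. Take $w,T,Z$ from Lemma 2.

We have $(C\|T)\mathrel{\mathcal R}(D\|T)$, and (a) gives $C\|T\xrightarrow{m!\Pi}C'\|Z$. Reduction closure provides an answer from $D\|T$. By (c), its silent steps are all made by the left operand, so it has the form

$$
D\|T\ \Rightarrow\ D_1\|T\ \xrightarrow{m'!\Pi}\ D_2\|T'\ \Rightarrow\ D'\|T',
\qquad (C'\|Z)\mathrel{\mathcal R}(D'\|T'),
$$

where $D\Rightarrow D_1$ and $D_2\Rightarrow D'$. Under the strong reading both silent sequences are empty.

Now hide every message except $w$. Context closure gives

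$$
[C'\|Z]^{\triangleright\delta_w}\ \mathrel{\mathcal R}\ [D'\|T']^{\triangleright\delta_w}.
$$

No derivative of the left side has a non-silent output, because no derivative of $C'\|Z$ sends $w$. By symmetry and reduction closure, the right side cannot output $w!\mathsf{tt}$. Since $D'$ cannot block an output (Lemma 1), $T'$ cannot output $w!\mathsf{tt}$ either.

By (b), the step from $T$ to $T'$ was therefore $T\xrightarrow{\bar\lambda}Z$. Its partner in the communication was then $D_1\xrightarrow{\lambda}D_2$. Thus $D\overset{\lambda}{\rightsquigarrow}D'$, and by (2),

$$C'\sim (C'\|Z)\mathrel{\mathcal R}(D'\|Z)\sim D'. \qquad ∎$$

It remains to check that $\mathcal S$ is a bisimulation. Let $C\sim C_0\mathrel{\mathcal R}D_0\sim D$ and $C\xrightarrow{\lambda}C'$. Then $C_0\xrightarrow{\lambda}C_0'$ with $C'\sim C_0'$. The Claim gives $D_0\overset{\lambda}{\rightsquigarrow}D_0'$ with $C_0'\mathrel{\mathcal S}D_0'$. Copying these steps across $\sim$ gives $D\overset{\lambda}{\rightsquigarrow}D'$ with $D_0'\sim D'$. Since $\sim$ is transitive, $C'\mathrel{\mathcal S}D'$.

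Hence $\mathcal R$ is contained in bisimilarity. Together with Section 3.1, this proves the Theorem. ∎

## 4. Remarks on the hypotheses

Nothing in this section is needed for the proof.

**A fresh barb need not exist.** The proof in [1] uses the barb $(b=\mathsf{tt})$, for an attribute $b$ occurring in neither component. But a restriction function can mention every attribute. Suppose $\mathcal A=\{a_0,a_1,\dots\}$, let $f(\Gamma,(k))$ be the predicate $(a_k=\mathsf{tt})$, and define

$$N\triangleq ()@\mathsf{ff}.[a_0:=a_0+1]N\;+\;(a_0)@\mathsf{tt}.0 .$$

Then $[\{a_0\mapsto0\}:_\emptyset N]^{\triangleright f}$ has the weak barb $(b=\mathsf{tt})$ for every attribute $b$. Our proof covers such components, since Lemma 2 avoids only one predicate and finitely many interfaces.

**Convention 1.** Non-blocking output is a stated design principle of [1]. Guardedness is implicit in its Lemma 3.1(1), which fails for $K\triangleq K$ because that process has no transitions at all.

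**Convention 2.** Outputs always carry finite environments, since interfaces are finite. Admitting infinite environments in input labels would leave barbed congruence unchanged but make the theorem false. To see this, let $f(\Gamma,\tilde v)$ be $\mathsf{tt}$ for infinite $\Gamma$ and $\mathsf{ff}$ otherwise. No component can trigger $[\emptyset:\mathsf{tt}(x).()@\mathsf{tt}.0]^{\triangleleft f}$, so it is barbed congruent to $\emptyset:0$. An input with an infinite environment would distinguish the two.

**Convention 3.** The proof in [1] also draws on a supply of new attributes. We use it only to obtain $w$. If $\mathcal A$ is finite and each component uses finitely many definitions, our proof still works. Omit $b$, choose a tuple $\tilde u$ longer than any in a send prefix of $C$ or its definitions, put $w=(\Delta,\tilde u)$, and let $L$ send $\tilde u$ in place of $()$.
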